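# Harmonic forms on quaternionic Kähler manifolds: a short proof without spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semmelmann and Weingart determined which holonomy representations can carry harmonic forms on a compact quaternionic Kähler manifold of nonzero scalar curvature. We give a short proof of their theorem, for both signs of the scalar curvature, and deduce its consequences for Betti numbers. The proof uses forms with values in $S^lH$ and two facts about them: $dd^*+d^*d$ is nonnegative, and $d^2$ is the curvature of $S^lH$. The $\mathfrak{sp}(n)$-part of the curvature is never evaluated.

## 1. The theorem, earlier proofs, and what is new

Let $M^{4n}$, $n\ge2$, be a compact quaternionic Kähler manifold without boundary, with scalar curvature $\kappa\neq0$. Thus the Levi-Civita connection reduces to $G=\mathrm{Sp}(1)\cdot\mathrm{Sp}(n)$.

Let $H=\mathbb C^2$ and $E=\mathbb C^{2n}$ be the standard representations of the two factors. Complex differential forms are sections of the bundle associated with $\Lambda=\Lambda^\bullet(H\otimes E)$. For $n\ge a\ge b\ge0$, let $V_{a,b}$ be the irreducible $\mathrm{Sp}(n)$-module of highest weight $(2^b,1^{a-b},0^{n-a})$, written $\Lambda^{a,b}_{\rm top}E$ in [SW].

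Every representation $\pi$ of $G$ defines a vector bundle with a standard Laplacian $\Delta_\pi$, recalled in §2. On each copy of $\pi$ in $\Lambda$, this operator is the Hodge Laplacian.

**Theorem 1** ([SW, Proposition 5.1]). *Let $\pi$ be an irreducible representation of $G$ occurring in $\Lambda$. If $\ker\Delta_\pi\ne0$, then either*

1. *$\pi=V_{a,a}$ for some $a$, or*
2. *$\kappa<0$ and $\pi=S^{2n-a-b}H\otimes V_{a,b}$ for some $a\ge b$.*

Write the Betti numbers as $b_p=b_p^{\rm inv}+b_p^{\rm exc}$ according to these two families. Their one common member, $V_{n,n}$, is counted in the first.

**Corollary 2** ([SW, Propositions 5.4 and 5.8]). *Put $\nu_a=\dim\ker\Delta_{V_{a,a}}$ and $\nu_{a,b}=\dim\ker\Delta_{S^{2n-a-b}H\otimes V_{a,b}}$. Then*
$$
\begin{aligned}
\sum_p b_p^{\rm inv}t^p&=\sum_{a=0}^n\nu_a\,\big(t^{2a}+t^{2a+4}+\dots+t^{4n-2a}\big),\\
\sum_p b_p^{\rm exc}t^p&=\sum_{0\le b\le a\le n,\ b<n}\nu_{a,b}\,\big(t^{2n-a+b}+t^{2n-a+b+2}+\dots+t^{2n+a-b}\big).
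\end{aligned}
$$
*In particular:*

- *If $\kappa>0$, then all $b_p^{\rm exc}$ and all odd Betti numbers vanish, and $b_{2a}-b_{2a-4}=\nu_a\geq0$ for $0\le a\le n$.*
- *If $\kappa<0$, then $b_p^{\rm exc}=0$ for $p<n$, and $b_p^{\rm exc}\le b_{p+2}^{\rm exc}$ for $p\le2n-1$. Hence $b_p=0$ for odd $p<n$, and $b_p\le b_{p+2}$ for odd $p\le2n-1$.*
- *For either sign, $b_p^{\rm inv}\le b_{p+4}^{\rm inv}$ and $b_p\le b_{p+4}$ for $p\le2n-2$.*

**Earlier work.** For $\kappa>0$, Salamon [S] proved the vanishing of the odd Betti numbers using the twistor space. Galicki and Salamon [GS] gave a 3-Sasakian approach. A classification of the manifolds with $\kappa>0$ has recently been announced [O]; we do not use it. For $\kappa<0$, the vanishing of $b_1$ is due to Horan [Hor].

I know of two proofs of the full theorem.

- Semmelmann and Weingart [SW] compare $\Delta_\pi$ with the squares of Dirac operators twisted by $S^lH\otimes\Lambda_0^dE$. This needs the decomposition of the spinor module, the Lichnerowicz formula, the structure of the whole curvature tensor, the vanishing of its hyperkähler contribution on $\Lambda_0^dE$, and Casimir eigenvalues of $\mathrm{Sp}(n)$. They then classify the admissible twists using a fusion rule for $\mathrm{Sp}(n)$, and optimize over them case by case. The last step could be shortened by exhibiting only the optimal twists, but the other ingredients would remain.
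- Homma [Hom] derives the system of Weitzenböck formulas for all generalized gradients, of which there are generically ten on these bundles, and combines them into eigenvalue bounds. This method gives a better bound for $\kappa>0$ when $\mathrm{Sp}(1)$ acts trivially on $\pi$. It is the one used in the recent paper [HS].

**What is new.** The statements above are known, and the contribution is the proof. We keep the idea of [SW] of comparing $\Delta_\pi$ with a nonnegative operator on an auxiliary bundle. Our operator is the Hodge Laplacian on $S^lH$-valued forms. Since $\mathrm{Sp}(n)$ acts trivially on $S^lH$, the $\mathfrak{sp}(n)$-curvature cancels in the comparison, and only Casimir operators of $\mathrm{Sp}(1)$ remain.

The proof of Theorem 1, in §3, therefore needs no spinors, no fusion rule or Casimir eigenvalue for $\mathrm{Sp}(n)$, no generalized gradients and no optimization. Its only input from quaternionic geometry is the classical formula (1) below. Corollary 2 then follows from one determinant expansion (§4).

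An optional last section recovers the lower bounds of [SW] for the Hodge Laplacian. The separate results of [SW] on Dirac operators are not treated here.

## 2. Conventions

Identify vectors with covectors. Identify 2-forms with skew endomorphisms by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$, and write $\omega_A$ for the 2-form of $A$. Lie algebras act on $\Lambda$ by derivations, and $B\,\omega_A=\omega_{[B,A]}$.

Let $I_1,I_2,I_3=I_1I_2$ be the standard basis of $\mathfrak{sp}(1)$, and put $\omega_\alpha=\omega_{I_\alpha}$. The Casimir operator $-\sum_\alpha I_\alpha^2$ acts on $S^kH$ as $k(k+2)$.

Let $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. It is classical ([I]; [B, 14.39–14.40]) that $\kappa$ is constant and that
$$
\text{the $\mathfrak{sp}(1)$-component of }R_{X,Y}\text{ is }\ -c\sum_\alpha\omega_\alpha(X,Y)\,I_\alpha,\qquad c=\frac{\kappa}{8n(n+2)}.\tag{1}
$$
For an orthonormal frame $X_i$, the tensor $\mathcal R=\sum_{i<j}(X_i\wedge X_j)\otimes R_{X_i,X_j}$ is symmetric, by the pair symmetry of $R$. So (1) gives
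$$
\mathcal R\ \in\ -c\sum_\alpha I_\alpha\otimes I_\alpha\ +\ \mathfrak{sp}(n)\otimes\mathfrak{sp}(n).\tag{2}
$$

Write $\mathcal R=\sum_\rho A_\rho\otimes B_\rho$ with $A_\rho,B_\rho\in\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$. On the bundle associated with any representation of $G$, the *standard Laplacian* is
$$
\Delta=\nabla^*\nabla+\sum_\rho A_\rho B_\rho .
$$
This is the operator $\nabla^*\nabla+2q(R)$ of [SW]. By its definition, it commutes with the bundle maps induced by $G$-equivariant linear maps. For differential forms this observation goes back to Chern [C].

## 3. Proof of Theorem 1

### One monomial

**Lemma 3.** *Let $\pi$ be an irreducible summand of $\Lambda$.*

*(a) We have $\pi\cong S^kH\otimes V_{a,b}$ for some $k,a,b$. With $m=2n-a-b$, we have $k\le m$ and $k\equiv m\pmod 2$.*

*(b) The space $\Lambda^{2n-a+b}$ contains a submodule $W\cong S^mH\otimes V_{a,b}$.*

*(c) If $a>b$, the $G$-equivariant map $P\psi=\sum_\alpha\omega_\alpha\wedge I_\alpha\psi$ is injective on this submodule $W$.*

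*Proof.* Choose a standard $\mathfrak{sl}_2$-triple $h,e,f$ in $\mathfrak{sp}(1)\otimes\mathbb C$ with $h=-\sqrt{-1}\,I_1$. Then
$$
-\sum_\alpha I_\alpha\otimes I_\alpha=h\otimes h+2\,e\otimes f+2\,f\otimes e.
$$
Let $x,y\in H$ have $h$-weights $1,-1$, with $ey=x$. Let $v_1,\dots,v_{2n}$ be a basis of $E$ with weights $\epsilon_1,\dots,\epsilon_n,-\epsilon_n,\dots,-\epsilon_1$, in this order. The positive root vectors of $\mathfrak{sp}(n)$ then lower indices. Put $z_i=x\otimes v_i$ and $w_i=y\otimes v_i$. The monomials in these vectors form a weight basis of $\Lambda$.

(a) Consider a monomial of $h$-weight $k$ and $\mathfrak{sp}(n)$-weight $\lambda=\sum\lambda_i\epsilon_i$. Only the factors $z_i$ and $w_i$ contribute positively to $\lambda_i$, so $\lambda_i\le2$. To the sum $k+\sum\lambda_i$, each of $z_1,\dots,z_n$ contributes $2$, and every other factor contributes $0$ or $-2$. Hence
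$$
k+\sum_i\lambda_i\ \text{ is even and at most }2n.\tag{3}
$$
If $\lambda$ is dominant, then $\lambda=(2^b,1^{a-b},0^{n-a})$ for some $a\geq b$, and $\sum\lambda_i=a+b$. Applying this to the highest weight of $\pi$ proves (a).

(b) The monomial
$$
\varphi=z_1\wedge\dots\wedge z_{2n-a}\wedge w_1\wedge\dots\wedge w_b
$$
is killed by $e$ and by the positive root vectors of $\mathfrak{sp}(n)$, since every term they produce has a repeated factor. Its $h$-weight is $m$ and its $\mathfrak{sp}(n)$-weight is $(2^b,1^{a-b},0^{n-a})$. Let $W$ be the module it generates.

(c) Since $W$ is irreducible, it suffices to show $P\varphi\neq0$. We have $\omega_e\wedge\varphi=0$, because its weight would violate (3). Applying $f$ and using $[f,e]=-h$ gives $\omega_e\wedge f\varphi=\omega_h\wedge\varphi$. Therefore
$$
-P\varphi=\omega_h\wedge h\varphi+2\,\omega_e\wedge f\varphi+2\,\omega_f\wedge e\varphi=(m+2)\,\omega_h\wedge\varphi .
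$$
The form $\omega_h$ is nondegenerate and of weight zero. It is thus a combination of the $2n$ monomials $z_{2n+1-i}\wedge w_i$, all with nonzero coefficients. As $a>b$, the term with $i=a$ survives in $\omega_h\wedge\varphi$. ∎

### One identity

For even $l\geq 0$, the representation $F=S^lH$ descends to $G$. It therefore defines a Hermitian vector bundle with connection on all of $M$. Let $d$ be the exterior covariant derivative on $F$-valued forms.

A Lie algebra element $A$ acts on $\Lambda\otimes F$ as $A=A^\Lambda+A^F$, the sum of its actions on the two factors. Since $d^2$ is exterior multiplication by the curvature of $F$, formula (1) gives
$$
d^2\beta=-c\sum_\alpha\omega_\alpha\wedge I_\alpha^F\beta.\tag{4}
$$

**Lemma 4.** *On $F$-valued forms,*
$$
\Delta=dd^*+d^*d-c\sum_\alpha I_\alpha^FI_\alpha .\tag{5}
$$
*On a copy of $S^kH\otimes V_{a,b}$ in $W\otimes F$, the term $-c\sum_\alpha I_\alpha^FI_\alpha$ is the scalar*
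$$
\mu=\tfrac c2\,\big(k(k+2)+l(l+2)-m(m+2)\big).
$$

*Proof.* Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $X_i$. Then $d=\sum\varepsilon_i\nabla_{X_i}$ and $d^*=-\sum\iota_i\nabla_{X_i}$. The relation $\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}$ gives the usual Weitzenböck formula
$$
dd^*+d^*d=\nabla^*\nabla+\sum_{i<j}(\varepsilon_j\iota_i-\varepsilon_i\iota_j)R_{X_i,X_j}=\nabla^*\nabla+\sum_\rho A_\rho^\Lambda B_\rho .
$$
Here $R_{X_i,X_j}$ and $B_\rho$ act on the whole tensor product, and $\varepsilon_j\iota_i-\varepsilon_i\iota_j=(X_i\wedge X_j)^\Lambda$.

Subtracting this from $\Delta$ leaves $\sum_\rho A^F_\rho B_\rho$. As $\mathfrak{sp}(n)$ acts trivially on $F$, (2) gives (5).

For the second assertion, square $I_\alpha^\Lambda=I_\alpha-I_\alpha^F$ to get
$$
-2I_\alpha^FI_\alpha=-I_\alpha^2-(I_\alpha^F)^2+(I_\alpha^\Lambda)^2,
$$
and sum over $\alpha$. ∎

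For $l=0$, identity (5) says that $\Delta$ is the Hodge Laplacian on ordinary forms.

### Conclusion of the proof

Let $\pi=S^kH\otimes V_{a,b}$, $m$ and $W$ be as in Lemma 3. Set
$$
l=m+k\quad\text{if }\kappa>0,\qquad\qquad l=m-k\quad\text{if }\kappa<0.
$$
By Lemma 3(a), $l$ is even and nonnegative. Since $k=|m-l|$, the Clebsch–Gordan formula gives $S^kH\subset S^mH\otimes S^lH$. So $\pi$ embeds in $W\otimes F$.

Under this embedding, a nonzero element of $\ker\Delta_\pi$ becomes a nonzero $F$-valued form $\beta$ with $\Delta\beta=0$. Lemma 4 and integration over $M$ give
$$
0=\|d\beta\|^2+\|d^*\beta\|^2+\mu\|\beta\|^2,\qquad
\mu=\begin{cases}c\,k\,(m+k+2)&\text{if }\kappa>0,\\[2pt] |c|\,k\,(m-k)&\text{if }\kappa<0.\end{cases}
$$
All three terms are nonnegative, so $\mu=0$ and $d\beta=0$. The equation $\mu=0$ says that either $k=0$, or $\kappa<0$ and $k=m$. The latter is alternative 2 of the theorem.

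If $k=0$, then $I_\alpha\beta=0$, that is, $I_\alpha^F\beta=-I_\alpha^\Lambda\beta$. By (4),
$$
0=d^2\beta=c\,(P\otimes\mathrm{id}_F)\,\beta .
$$
So $P$ is not injective on $W$, and Lemma 3(c) gives $a=b$. This is alternative 1. ∎

## 4. Degrees and Betti numbers

By Hodge theory, $b_p=\sum_\pi[\Lambda^p:\pi]\,\dim\ker\Delta_\pi$. It remains to compute $N_\pi(t)=\sum_p[\Lambda^p:\pi]\,t^p$ for the two families in Theorem 1. Put
$$
\chi_r(x)=x^r+x^{r-2}+\dots+x^{-r}.
$$

**Lemma 5.** *For $\pi=V_{a,a}$ we have $N_\pi(t)=t^{2n}\chi_{n-a}(t^2)$. For $\pi=S^{2n-a-b}H\otimes V_{a,b}$ we have $N_\pi(t)=t^{2n}\chi_{a-b}(t)$.*

This is [SW, Lemma 5.2]. We prove it by the standard determinant argument for the symplectic dual Cauchy identity (cf. [BG]).

*Proof.* The function $\chi_r(x)$ is a monic polynomial of degree $r$ in $x+x^{-1}$. Vandermonde's formula therefore gives
$$
D_q(x_1,\dots,x_q):=\det\big(\chi_{q-i}(x_j)\big)_{i,j=1}^q=\prod_{i<j}\big(x_i+x_i^{-1}-x_j-x_j^{-1}\big).
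$$
Weyl's character formula for $\mathrm{Sp}(n)$ [FH, §24.2] reads
$$
\operatorname{ch}V_\lambda=\det\big(\chi_{\lambda_i+n-i}(x_j)\big)_{i,j=1}^n\big/D_n(x_1,\dots,x_n).
$$
At a torus element with eigenvalues $u^{\pm1}$ on $H$ and $x_j^{\pm1}$ on $E$,
$$
\sum_p(-t)^p\operatorname{ch}\Lambda^p=\prod_{j=1}^n\ \prod_{y\in\{tu,\,t/u\}}(1-yx_j)(1-yx_j^{-1})
=\frac{t^{2n}\,D_{n+2}(ut,\,u/t,\,x_1,\dots,x_n)}{(t-t^{-1})(u-u^{-1})\,D_n(x_1,\dots,x_n)} .
$$

Expand $D_{n+2}$ along its first two columns. For $0\le b\le a\le n$, the cofactor belonging to rows $b+1$ and $a+2$ is $(-1)^{a+b}D_n\operatorname{ch}V_{a,b}$. This sign cancels the sign $(-1)^p$ on the left, because the action of $-1\in\mathrm{Sp}(n)$ shows that $V_{a,b}$ occurs only in degrees $p\equiv a+b\pmod 2$.

The multiplicity of $S^kH$ in an $\mathrm{Sp}(1)$-character $\psi(u)$ is the coefficient of $u^{k+1}$ in $(u-u^{-1})\psi(u)$. So for $\pi=S^kH\otimes V_{a,b}$,
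$$
N_\pi(t)=t^{2n}\,\frac{\gamma(t)-\gamma(t^{-1})}{t-t^{-1}},
$$
where $\gamma(t)$ is the coefficient of $u^{k+1}$ in $\chi_{n+1-b}(ut)\,\chi_{n-a}(u/t)$.

If $k=2n-a-b$, this is the leading coefficient, and $\gamma(t)=t^{a-b+1}$. If $k=0$ and $a=b$, each term $(u/t)^j$ of the second factor pairs with the term $(ut)^{1-j}$ of the first, and $\gamma(t)=t\,\chi_{n-a}(t^2)$. Both formulas follow. ∎

*Proof of Corollary 2.* Theorem 1 and Lemma 5 give the two displayed formulas. The exponents in the first are even, and those in the second are at least $2n-a+b\ge n$. This gives the vanishing statements. The first formula also gives $b^{\rm inv}_{2a}-b^{\rm inv}_{2a-4}=\nu_a$ for $a\le n$.

The exponents in each bracket form an arithmetic progression symmetric about $2n$, of step $4$ in the first formula and step $2$ in the second. If such a progression contains $p$, it also contains $4n-p$. Hence it contains $p+4$ when $p\le2n-2$. If its step is $2$, it contains $p+2$ when $p\le2n-1$. This gives the inequalities. ∎

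## 5. Complement: eigenvalue bounds

Nothing above depends on this section. The argument of §3 shows that $\Delta_\pi\ge\mu$. Replacing $dd^*+d^*d$ by $(d+d^*)^2$ improves this to the bounds that [SW] obtain from their optimal twists. In effect this brings back their twisted Dirac operators, but the classification of twists is still unnecessary.

**Proposition 6** ([SW]). *Let $\pi=S^kH\otimes V_{a,b}$ occur in $\Lambda$, and let $m=2n-a-b$. Then*
$$
\Delta_\pi\ \ge\ \begin{cases}
c\,(k+a-b)(m+k+2)&\text{if }\kappa>0,\\
|c|\,(k+a-b)(m-k+2)&\text{if }\kappa<0,\ k\le n-a,\\
|c|\,(k+a-b+2)(m-k)&\text{if }\kappa<0,\ k\ge n-a.
\end{cases}
$$

*Proof.* By the Clifford relations, the assignments $X_i\wedge X_j\mapsto\pm\frac12(\varepsilon_i\mp\iota_i)(\varepsilon_j\mp\iota_j)$, for $i\ne j$, define two commuting representations $J^\pm$ of $\mathfrak{so}(4n)$ on $\Lambda$. With $L_\alpha=\omega_\alpha\wedge\,\cdot\,$, their restrictions to $\mathfrak{sp}(1)$ are
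$$
J^\pm_\alpha=\tfrac12\big(I_\alpha^\Lambda\pm(L_\alpha-L_\alpha^*)\big).
$$
These commute with the action of $\mathfrak{sp}(n)$, and their sum is $I^\Lambda_\alpha$. From (5), (4) and the adjoint of (4) we obtain
$$
\Delta-(d+d^*)^2=-c\sum_\alpha\Big((J_\alpha^-+I_\alpha^F)^2-(J_\alpha^-)^2\Big).\tag{6}
$$

The monomial $\varphi$ contains no pair $z_{2n+1-i}\wedge w_i$, so $L_1^*\varphi=0$. Its degree is $2n-(a-b)$. Hence the forms $L_1^i\varphi$ span an irreducible module $U$ of dimension $a-b+1$ for the Lefschetz algebra $\mathfrak{sl}_2$ generated by $L_1$ and $L_1^*$.

On $U$ we have $J_h^++J_h^-=m$, while $J_h^+-J_h^-=-\sqrt{-1}\,(L_1-L_1^*)$ has $\pm(a-b)$ among its eigenvalues. By (3), both $J^\pm_e$ vanish on $U$. Moreover, $U$ consists of $\mathfrak{sp}(n)$-highest weight vectors of type $V_{a,b}$. Thus, under $(J^+,J^-,\mathfrak{sp}(n))$, the space $\Lambda$ contains $S^rH\otimes S^sH\otimes V_{a,b}$ both for $(r,s)=(n-b,n-a)$ and for $(r,s)=(n-a,n-b)$.

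If $\kappa>0$, take the first pair and $j=k+r$. If $\kappa<0$, take the second pair and $j=|k-r|$. In both cases $l=j+s$ is even, $S^jH\subset S^sH\otimes S^lH$, and $S^kH\subset S^rH\otimes S^jH$.

These inclusions embed $\pi$ in $\Lambda\otimes S^lH$. On its image the right side of (6) is $c\,\big(j(j+2)-s(s+2)\big)$. Hence $\Delta_\pi\ge c\,(j-s)(j+s+2)$, which is the stated bound in each case. ∎
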